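\documentclass[11pt, leqno]{article}

\usepackage[margin=25mm]{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{enumerate}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{applemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Tc}{\mathcal{T}}
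\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Witt}{\mathbf{W}}
\newcommand{\kb}{\overline{k}}
\DeclareMathOperator{\Sw}{Sw}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}

\title{Computing Local Monodromy over Laurent Series Fields\\ without Semistable Reduction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compute the Jordan type of the monodromy operator, and the Frobenius eigenvalues up to roots of unity, on the cohomology of a curve or a smooth complete intersection over $\mathbb{F}_q((t))$ with arbitrary wild ramification. The algorithm is deterministic, and runs in quasi-polynomial time in small characteristic. In fixed dimension, we find the order of nilpotence of the monodromy operator and decide isomorphism of Frobenius-semisimple Weil--Deligne representations in polynomial time. As an application, we compute the toric rank and the geometric isogeny class of the abelian part of the stable reduction of a Jacobian.
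\end{abstract}

\tableofcontents

\section{Introduction}
Fix a finite field $k=\mathbb{F}_q$ of characteristic $p$ and a smooth projective variety $X$ over $k((t))$. By Grothendieck's monodromy theorem, an open subgroup of the inertia group acts on an $\ell$-adic cohomology group $V$ of $X$ through the exponential of a nilpotent operator $N$. The Jordan type of $N$ and the eigenvalues of Frobenius up to roots of unity are the invariants of $V$ that one reads off from a semistable reduction of $X$. For a curve they give the number of loops of the stable reduction and the geometric isogeny class of the Jacobian of its normalization.

We are interested in the cost of computing these invariants. Lauder \cite{lauder} computed a limiting Frobenius structure for degenerations of hypersurfaces which satisfy a $p$-adic lifting assumption. For curves one may construct a semistable model, as Bouw and Wewers \cite{bw} do for superelliptic curves. T.~and V.~Dokchitser \cite{dd} showed that a Weil representation is determined by its Euler factors over finite extensions, and reconstruct it from an extension over which it becomes unramified. For global $L$-functions over function fields, see \cite{angdinata}. The obstacle to a general efficient method is wild ramification. The least extension over which inertia acts unipotently can have degree exponential in $\dim V$ (Example \ref{ex:exp}), so that it cannot even be written down. We know of no earlier general algorithm of subexponential running time, even for deciding whether $N=0$.

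In this paper we give such algorithms. Let $X\subseteq\PP^n$ be a curve or a smooth complete intersection, given by equations of degree at most $d$ in $t$ and the coordinates (see Hypothesis \ref{hypo:geom}), and let $V$ be its middle cohomology. We make no assumption on the reduction of $X$ or on the ramification of $V$, and prove the following.
\begin{itemize}
\item The Jordan type of $N$ and the Frobenius eigenvalues on $V$ up to roots of unity can be computed in time $2^{(n+\log(pd\log q))^{O(1)}}$, which is quasi-polynomial in $pd^n\log q$ (Theorem \ref{thm:main}).
\item For fixed $n$, the order of nilpotence of $N$ can be computed in time $(pd\log q)^{O(1)}$. In the same time one can decide whether two such varieties have isomorphic Frobenius-semisimple Weil--Deligne representations (Theorem \ref{thm:poly}).
\end{itemize}
We do not obtain polynomial time in the first statement, and our bounds involve $p$ and not $\log p$.

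The idea is to extract all local information from global $L$-functions, which are computed by the algorithm of Lauder and Wan \cite{lw}. After a twist which is highly ramified at the other bad places, the Euler factor of $V$ is the part of low weight of an $L$-function. This kind of twist is classical, cf.~\cite[\S9]{constantes}. Applying it to a tensor product, in the manner of Rankin and Selberg, gives the second statement.

The first statement needs more, because the Euler factor of $V\otimes V^\vee$ counts irreducible constituents without seeing their dimensions. We use the fact that each single constituent of $V$ under wild inertia is induced from a character over a small extension, although the compositum of these extensions is huge. The main point is to find these extensions and characters. To do so we twist by a family of Artin--Schreier--Witt characters with one parameter. The parameters we are looking for are the singularities of a sheaf on the parameter line, and Laumon's product formula \cite{laumon87} converts leading coefficients of $L$-functions into their power sums.

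\subsection{Structure of the paper}
In Section \ref{sec:sheaves} we explain how sheaves are given to the algorithms and compute their $L$-functions.

In Section \ref{sec:tame} we compute Euler factors and the tame part of local monodromy, and prove the polynomial time results.

In Section \ref{sec:char} we list the characters which occur in the restriction of a sheaf to wild inertia.

In Section \ref{sec:limit} we iterate this along towers of extensions and prove the main theorem.

In Section \ref{sec:app} we apply it to stable reduction of curves.

The appendices contain two elementary algorithms.

\subsection{Notation and conventions}
\begin{itemize}
\item Algorithms are deterministic, time is counted in bit operations, and $\log=\log_2$. We write $k_m$ for the extension of $k$ of degree $m$ in $\kb$. Constructing such extensions and factoring polynomials over them take time polynomial in $p$, $\log q$ and the degrees \cite{berlekamp}\cite{shoup}. Polynomials over number fields are factored in polynomial time \cite{lenstra}.
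\item An algebraic number is given by its minimal polynomial and an isolating complex approximation. One can test in polynomial time whether the quotient of two algebraic numbers is a root of unity.
\item We fix a prime $\ell\neq p$ and an isomorphism $\overline{\Q}_\ell\simeq\mathbb{C}$. A sheaf is a constructible $\overline{\Q}_\ell$-sheaf, and sheaves on open subsets of $\A^1$ are extended by zero. $F$ is a geometric Frobenius. Purity refers to all complex absolute values.
\item $\Witt_e$ denotes Witt vectors of length $e$ and $[\,\cdot\,]$ the Teichm\"uller map. We put $\psi(a)=\exp(2\pi i a/p^e)$ for $a\in\Witt_e(\mathbb{F}_p)=\Z/p^e$. For $w\in\Witt_e(\mathcal{O}(Y))$, $\Lc(w)$ is the lisse sheaf of rank one on $Y$ with trace function $y\mapsto\psi(\Tr w(y))$. It is unchanged by Verschiebung, so Witt vectors of different lengths can be added.
\item If $\W$ is lisse on a punctured neighborhood of $0\in\A^1_k$, then $W$ denotes the corresponding representation of the Galois group of $k((t))$, and $(\rho,N)$ its Weil--Deligne representation. The graded pieces of the monodromy filtration, centered at $0$, are $\gr_jW$.
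\item $I\supset P\supset I^s$ $(s>0)$ are the inertia group, the wild inertia group and the upper ramification groups. The space $W^{I^s}$ is the part of $W$ with breaks $<s$, and the Swan conductor $\Sw(W)$ is the sum of the breaks \cite[Chapter 1]{gkm}.
\item The degree of a rational function is that of its numerator minus that of its denominator.
\end{itemize}

\section{Sheaves given by exponential sums}\label{sec:sheaves}

\subsection{Presentations}
\begin{definition}
A presentation of a sheaf $\W$ on $\A^1_k$ is a finite list of tuples $(\epsilon_a,j_a,Y_a,\pi_a,w_a)$, where $\epsilon_a=\pm1$, $j_a\geq0$ is an integer, $Y_a$ is an affine $k$-scheme given by equations, $\pi_a\in\mathcal{O}(Y_a)$ and $w_a\in\Witt_e(\mathcal{O}(Y_a))$, such that for all $m$ and all $x\in k_m$
$$\Tr(F_{k_m}\mid\W_x)=\sum_a\epsilon_a\,q^{mj_a}\sum_{y\in Y_a(k_m),\ \pi_a(y)=x}\psi(\Tr w_a(y)).$$
It has format $\nu\geq2$ if $e$, the $j_a$ and the numbers of tuples, variables and equations are at most $\nu$. It has size $S$ if $p$, $\log q$ and the degrees of all the polynomials involved are at most $S$. Its complexity is $\kappa=\nu+\log S$.

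An algorithm is called fast if it takes time $S^{\nu^{O(1)}}$, and quasi-polynomial if it takes time $2^{\kappa^{O(1)}}$.
\end{definition}

A fast algorithm is quasi-polynomial, and it is polynomial in $S$ when $\nu$ is bounded.

\begin{lemma}\label{lem:ops}
Given presentations of format $\nu$ and size $S$, there are fast algorithms giving presentations of format $\nu^{O(1)}$ and size $S^{O(\nu)}$ for the following operations: tensor product; restriction to the complement of the zeros of a polynomial of degree at most $S$; pullback and pushforward along a map $\A^1_{k'}\to\A^1_k$ given by a nonconstant polynomial $\phi$, where $\deg\phi$ and $[k':k]$ are at most $S$.
\end{lemma}
\begin{proof}
For the tensor product, take fiber products over $\A^1$ and add the Witt vectors. For restriction and pullback, add one variable and one equation. For pushforward, compose $\pi_a$ with $\phi$ and regard $Y_a$ as a $k$-scheme, using one more variable for a generator of $k'$.
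\end{proof}

\subsection{$L$-functions}
We write $L(\W,T)=\prod_i\det(1-FT\mid H^i_c(\A^1_{\kb},\W))^{(-1)^{i+1}}$, so that $\deg L(\W,T)=-\chi_c(\A^1_{\kb},\W)$.

\begin{theorem}[{\cite[Theorem 1]{lw}}]\label{thm:lw}
The zeta function of an affine hypersurface of degree $d\geq2$ in $n$ variables over $\mathbb{F}_q$ can be computed in time $(pd^n\log q)^{O(n)}$.
\end{theorem}

\begin{proposition}\label{prop:L}
There is a fast algorithm which computes $L(\W,T)\in\Q(\mu_{p^e})(T)$ from a presentation, as well as $\det(1-FT\mid\W_x)$ for a given $x\in k$. The numerators and denominators have degree $S^{\nu^{O(1)}}$.
\end{proposition}
\begin{proof}
It suffices to compute the $L$-function of $\Lc(w)$ on $Y$ for a single tuple; for the stalk, add the equation $\pi=x$. The sheaf $\Lc(w)$ is a direct summand of the direct image of $\overline{\Q}_\ell$ under the covering defined by $\mathrm{Fr}(z)-z=w$ in $\Witt_e$. This covering is given by at most $2\nu$ equations of degree $S^{O(\nu)}$ in at most $2\nu$ variables. By \cite{betti}, the sum of the compactly supported Betti numbers of a scheme given by $r$ equations of degree at most $d$ in $n$ variables is at most $6\cdot2^r(rd+3)^{n+1}$. So the numerator and denominator of the $L$-function have degree at most an explicit $B=S^{\nu^{O(1)}}$, and they are found by linear algebra from the exponential sums over $k_m$ for $m\leq2B$.

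For $b\in\Z/p^e$ choose $\tilde b\in\Witt_e(k_m)$ of trace $b$. The number of $y\in Y(k_m)$ with $\Tr w(y)=b$ is $p^{-e}$ times the number of $k_m$-points of the covering $\mathrm{Fr}(z)-z=w-\tilde b$. By inclusion and exclusion this number is obtained from the point counts of at most $2^{2\nu}$ hypersurfaces, defined by products of the equations. We conclude by Theorem \ref{thm:lw}.
\end{proof}

\subsection{Admissible sheaves}
\begin{definition}
An admissible sheaf consists of a squarefree $\Delta\in k[t]$ with $\Delta(0)\neq0$, a nonzero lisse sheaf $\W$ on $U=\{t\Delta\neq0\}$ which is pure of a given integral weight $\mathrm{w}$, and a presentation of $\W$ of size $S\geq\deg\Delta$. We require that the character of $\rho|_I$ takes values in $\Q(\mu_{p^\infty})$. The rank of $\W$ is denoted by $D$.
\end{definition}

After shrinking $U$, admissibility is preserved by tensor products and by pullback along polynomials $\phi$ with $\phi(0)=0$ and $\phi'\neq0$. The sheaves $\Lc(w)$ on $U$ are admissible of weight $0$.

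\begin{theorem}[{\cite[1.8.4, 3.2.3]{weil2}}]\label{thm:weights}
Let $\W$ be lisse on $U$ and pure of weight $\mathrm{w}$, and let $\iota:U\hookrightarrow\PP^1$. Then $\gr_jW$ is pure of weight $\mathrm{w}+j$, and $H^1(\PP^1_{\kb},\iota_*\W)$ is pure of weight $\mathrm{w}+1$.
\end{theorem}

Let $\Omega$ be the quotient of $\overline{\Q}^\times$ by the roots of unity. For $\omega\in\Omega$, let $W_\omega$ be the sum of the generalized eigenspaces of $\rho(F)$ with eigenvalue in the class $\omega$. Since $\rho(I)$ is finite, a power of $\rho(F)$ is central in the image of $\rho$, and any two choices of $\rho(F)$ have a common power. Hence $W_\omega$ is stable under $\rho$ and independent of the choice of $F$.

\begin{definition}
The limit spectrum of $W$ is $\ev(W)=\sum_\omega(\dim W_\omega)\,\omega\in\Z[\Omega]$. We use the same notation for $\rho$-stable subspaces of $W$.
\end{definition}

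\begin{remark}\label{rem:jordan}
By Theorem \ref{thm:weights}, $\dim\gr_jW$ is the total multiplicity of the classes of weight $\mathrm{w}+j$ in $\ev(W)$. The number of Jordan blocks of $N$ of size $j+1$ is $\dim\gr_jW-\dim\gr_{j+2}W$. So $\ev(W)$ determines the Jordan type of $N$.
\end{remark}

Our geometric input is the following.

\begin{hypothesis}\label{hypo:geom}
Let $d\geq2$ and $r\leq n+1$. Let $f_1,\dots,f_r\in k[t,x_0,\dots,x_n]$ be homogeneous in the $x_i$ and of total degree at most $d$, and let $\X\subseteq\PP^n_{k[t]}$ be the scheme they define. Assume one of the following.
\begin{enumerate}[(a)]
\item The generic fiber of $\X$ is smooth of dimension $\delta=n-r\geq1$.
\item We are given a nonzero $\Delta_0\in k[t]$ of degree at most $d$ such that $\X$ is a smooth family of geometrically connected curves over $k[t,\Delta_0^{-1}]$. In this case put $\delta=1$.
\end{enumerate}
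Let $X$ be the base change of $\X$ to $k((t))$, and let $V$ be its geometric $\ell$-adic cohomology in degree $\delta$.
\end{hypothesis}

We exclude the trivial case $V=0$, which Proposition \ref{prop:L} detects from one smooth fiber.

\begin{lemma}\label{lem:geom}
Under Hypothesis \ref{hypo:geom}, one can compute in time $(p\,(nd)^n\log q)^{O(1)}$ an admissible sheaf $\F$ of weight $\delta$, format $O(n)$ and size $p+\log q+(nd)^{O(n)}$, whose local representation is $V$. We have $V^\vee\simeq V(\delta)$.
\end{lemma}
\begin{proof}
In case (a), the $f_i$ and the maximal minors of $(\partial f_i/\partial x_j)$ have degree at most $rd$ and no common zero in $\PP^n_{k(t)}$. They therefore generate all forms of degree $(n+1)rd$. Let $\Delta_0\in k[t]$ be a nonzero maximal minor of the matrix expressing their monomial multiples of this degree. By the Jacobian criterion $\X$ is smooth over $k[t,\Delta_0^{-1}]$.

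In both cases let $t\Delta$ be the squarefree part of $t\Delta_0$, and let $\F$ be the $\delta$-th higher direct image of $\overline{\Q}_\ell$ on $U$. It is lisse and pure of weight $\delta$, and it satisfies Poincar\'e duality. Its trace at $x\in U(k_m)$ is
$$(-1)^\delta\Big(\#\X_x(k_m)-\sum_{0\leq j\leq\delta,\ 2j\neq\delta}q^{mj}\Big).$$
Cutting $\PP^n$ into $n+1$ affine spaces gives a presentation. The traces of the elements of $I$ on $V$ are rational integers by \cite[Theorem 1.1]{lz}.
\end{proof}

\section{Invariants under inertia}\label{sec:tame}

\subsection{Euler factors}
Let $\W$ be admissible. The Grothendieck--Ogg--Shafarevich formula reads
\begin{equation}\label{eq:gos}
\deg L(\W,T)=D\deg\Delta+\sum_x\Sw_x(\W),
\end{equation}
where $x$ runs over the geometric points of $\PP^1-U$. In particular all breaks of $\W$ are at most $\deg L(\W,T)$.

\begin{definition}\label{def:twist}
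Let $M$ be the least integer prime to $p$ which exceeds $\deg L(\W,T)$. We put
$$g=t^M+\Delta^{-M}-\Delta(0)^{-M},\qquad\W^\natural=\W\otimes\Lc(g).$$
\end{definition}

As $g(0)=0$, the local representation of $\W^\natural$ at $0$ is $W$. At $\infty$ and at the zeros of $\Delta$, all breaks of $\W^\natural$ equal $M$.

\begin{proposition}\label{prop:euler}
For an admissible sheaf $\W$, there is a fast algorithm which computes $D$, $\Sw(W)$ and $\det(1-FT\mid W^I)$. Both $D$ and $\Sw(W)$ are at most $S^{\nu^{O(1)}}$.
\end{proposition}
\begin{proof}
The rank is read from the stalk at a point of $U$, which exists over an extension of degree $O(\log S)$. Since $\W^\natural$ has no inertia invariants or coinvariants at the boundary points other than $0$, its compactly supported cohomology is concentrated in degree $1$, and there is an exact sequence
$$0\to W^I\to H^1_c(U_{\kb},\W^\natural)\to H^1(\PP^1_{\kb},\iota_*\W^\natural)\to0.$$
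By Theorem \ref{thm:weights}, the weights of $W^I\subseteq\ker N$ are at most $\mathrm{w}$, and the quotient has weight $\mathrm{w}+1$. So $\det(1-FT\mid W^I)$ is the product of the irreducible factors of weight at most $\mathrm{w}$ of the polynomial $L(\W^\natural,T)$. By (\ref{eq:gos}), this polynomial has degree $D\deg\Delta+DM(\deg\Delta+1)+\Sw(W)$. All the assertions now follow from Proposition \ref{prop:L}.
\end{proof}

\subsection{The tame part}
\begin{proposition}\label{prop:tame}
For an admissible sheaf $\W$, there is a fast algorithm which computes $\ev(W^P)$.
\end{proposition}
\begin{proof}
For $m$ prime to $p$, let $W[m]\subseteq W^P$ be the part on which the procyclic group $I/P$ acts, through $\rho$, by characters of exact order $m$. The character of $W^P$ is obtained from that of $W$ by averaging over $P$, so it takes values in $\Q(\mu_{p^\infty})$. This field is linearly disjoint from $\Q(\mu_m)$. Hence the $\varphi(m)$ characters of order $m$ have the same multiplicity. If $W[m]\neq0$ it follows that $\varphi(m)\leq D$, and so $m\leq2D^2$.

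Put $W^{(m)}=\bigoplus_{m'\mid m}W[m']$. The space of inertia invariants of the pullback of $\W$ along $t=u^m$ is the kernel of $N$ on $W^{(m)}$. Proposition \ref{prop:euler} gives the Frobenius eigenvalues $\alpha$ on this kernel. By Theorem \ref{thm:weights}, an eigenvalue of weight $\mathrm{w}-j$ belongs to a Jordan block of size $j+1$, and that block contributes the eigenvalues $\alpha,q\alpha,\dots,q^j\alpha$. This gives $\ev(W^{(m)})$ for all $m\leq2D^2$ prime to $p$. M\"obius inversion gives the $\ev(W[m])$, and we add them up.
\end{proof}

\subsection{Order of nilpotence and isomorphism}
\begin{theorem}\label{thm:poly}
Fix $n$. Under Hypothesis \ref{hypo:geom}, the following can be done in time $(pd\log q)^{O(1)}$.
\begin{enumerate}[(i)]
\item Compute the least $e$ such that $N^e=0$ on $V$.
\item Given a second variety $X'$ as in Hypothesis \ref{hypo:geom}, with the same $k$ and $\delta$, decide whether the Frobenius-semisimple Weil--Deligne representations of $V$ and $V'$ are isomorphic.
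\end{enumerate}
\end{theorem}
\begin{proof}
The sheaves $\F$ and $\F'$ of Lemma \ref{lem:geom} and their pairwise tensor products have bounded format. So Proposition \ref{prop:euler} applies to them in polynomial time.

(i) By Theorem \ref{thm:weights} the weights of $V$ are at least $\delta-e+1$. Hence those of $V\otimes V\simeq\End(V)(-\delta)$ are at least $2(\delta-e+1)$. The endomorphism $N^{e-1}$ is nonzero and commutes with $I$, and conjugation by $F$ multiplies it by $q^{1-e}$. Therefore the least weight occurring in $(V\otimes V)^I$ is exactly $2(\delta-e+1)$.

(ii) Let $\langle V,V'\rangle$ be the multiplicity of $q^\delta$ as an eigenvalue on $(V\otimes V')^I\simeq\Hom(V,V')^I(-\delta)$. It is the dimension of the space of morphisms between the Frobenius-semisimple Weil--Deligne representations. These are direct sums of indecomposables $\tau\otimes\mathrm{Sp}(a)$, with $\tau$ irreducible. By Theorem \ref{thm:weights}, the weights of such a summand are $\delta-a+1,\delta-a+3,\dots,\delta+a-1$.

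Consider a nonzero morphism from a summand of length $a$ to one of length $b$, and let $c\leq\min(a,b)$ be the length of its image. The image is a quotient of the source, so its highest weight is $\delta+a-1$. It is a subobject of the target, so its lowest weight is $\delta-b+1$. Thus $2c=a+b$, and the morphism is an isomorphism. The endomorphisms of a summand are therefore scalars. If $m_i$ and $m_i'$ are the multiplicities of the indecomposables in $V$ and $V'$, we obtain
$$\langle V,V\rangle-2\langle V,V'\rangle+\langle V',V'\rangle=\sum_i(m_i-m_i')^2,$$
and we test whether this is zero.
\end{proof}

\section{Characters of wild inertia}\label{sec:char}

\subsection{Locating the singularities of a sheaf}
For a sheaf $\G$ on $\A^1_k$, let
$$\varepsilon(\G)=\prod_i\det(-F\mid H^i_c(\A^1_{\kb},\G))^{(-1)^{i+1}}.$$
It is the leading coefficient of $L(\G,T)$ at $T=\infty$.

\begin{hypothesis}\label{hypo:G}
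Let $\G$ be a sheaf on $\PP^1_k$ which is lisse of rank $r$ near $\infty$, and whose stalks all have dimension at most $r$. Put $\beta=\det(F\mid\G_\infty)$, and $a_x=r-\dim\G_x+\Sw_x(\G)\geq0$ for $x\in\kb$.
\end{hypothesis}

The symbols $L$ and $\varepsilon$ continue to refer to the restriction to $\A^1$.

\begin{lemma}\label{lem:product}
Under Hypothesis \ref{hypo:G}, for every lisse sheaf $\Lc$ of rank one on $\A^1_k$ we have
$$\frac{\varepsilon(\G\otimes\Lc)}{\varepsilon(\G)}\left(\frac{\varepsilon(\overline{\Q}_\ell)}{\varepsilon(\Lc)}\right)^{r}=\beta^{\Sw_\infty(\Lc)}\prod_{x}\Tr(F_x\mid\Lc)^{a_x},$$
where $x$ runs over the closed points of $\A^1_k$.
\end{lemma}
\begin{proof}
Let $j:\A^1\hookrightarrow\PP^1$, and take local constants with respect to the differential of the coordinate. The product formula \cite[3.2.1.1]{laumon87} states that
$$\varepsilon(\G\otimes\Lc)=q^r\,\varepsilon_\infty(\G\otimes j_!\Lc)\prod_x\varepsilon_x(\G\otimes\Lc).$$
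The differential has order $0$ at each finite $x$, where $\Lc$ is lisse. It has order $-2$ at $\infty$, where $\G$ is lisse. The formula for unramified twists \cite[3.1.5.6]{laumon87} gives
$$\varepsilon_x(\G\otimes\Lc)=\varepsilon_x(\G)\Tr(F_x\mid\Lc)^{a_x},\qquad\varepsilon_\infty(\G\otimes j_!\Lc)=\varepsilon_\infty(j_!\Lc)^r\beta^{\Sw_\infty(\Lc)-1}.$$
Divide by the same identity for trivial $\Lc$. The case $\G=\overline{\Q}_\ell$ shows that $\varepsilon_\infty(j_!\Lc)/\varepsilon_\infty(j_!\overline{\Q}_\ell)=\varepsilon(\Lc)/\varepsilon(\overline{\Q}_\ell)$, and the lemma follows.
\end{proof}

\begin{proposition}\label{prop:locate}
Under Hypothesis \ref{hypo:G}, suppose that we are given $r$, $\beta$ and a presentation of $\G|_{\A^1}$. There is a quasi-polynomial algorithm which computes the monic squarefree polynomial whose roots are the $x\in\kb^\times$ with $a_x>0$.
\end{proposition}
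\begin{proof}
By the Grothendieck--Ogg--Shafarevich formula, $B=\sum_{x\in\kb}a_x$ equals $r+\deg L(\G,T)$. We compute it, and take the least $e\geq1$ with $p^e>B$; then $e\leq\kappa^{O(1)}$. Put
$$s_j=\sum_{x\in\kb}a_x[x]^j\in\Witt_e(k).$$
For $b\in k$ and $1\leq j\leq3B$, apply Lemma \ref{lem:product} to $\Lc=\Lc([bx^j])$. The product over $x$ on the right equals $\psi(\Tr([b]s_j))$. All the other terms are computed by Proposition \ref{prop:L} from presentations of complexity $\kappa^{O(1)}$; note that $\Sw_\infty(\Lc)=\deg L(\Lc,T)+1$. When $b$ runs over a basis of $k$ over $\mathbb{F}_p$, the $[b]$ form a basis of $\Witt_e(k)$, on which the trace form is perfect. So we obtain $s_1,\dots,s_{3B}$, and we conclude by Lemma \ref{lem:powersums}.
\end{proof}

\subsection{Twisting by a family of characters}
For an integer $s=mp^j\geq1$ with $p\nmid m$ and for $c\in\kb$, let $\Lc_{s,c}$ be the sheaf attached to $[ct^{-m}]\in\Witt_{j+1}$. It is lisse on $\PP^1-\{0\}$. Let $\chi_{s,c}$ be the corresponding character of $I$.

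\begin{lemma}[{cf.\ \cite[\S3]{kw}}]\label{lem:asw}
Every character of $I$ of $p$-power order is uniquely a finite product $\prod_s\chi_{s,c_s}$. If $c\neq c'$, then $\chi_{s,c}\chi_{s,c'}^{-1}$ has break $s$.
\end{lemma}
\begin{proof}
By the theory of Schmid and Witt, the group of these characters is
$$\bigoplus_{p\nmid m}\big(\Witt(\kb)[1/p]/\Witt(\kb)\big)\,[t^{-m}].$$
If the coefficient of $[t^{-m}]$ has order $p^{j_m+1}$, the break is the maximum of $mp^{j_m}$ over the nonzero coefficients. The character $\chi_{s,c}$ corresponds to $p^{-j-1}[c][t^{-m}]$. Both assertions follow from the Teichm\"uller expansion.
\end{proof}

For a character $\chi$ as in the lemma, we let $k(\chi)$ be the field generated by the $c_s$, and we put $\Lc_\chi=\bigotimes_s\Lc_{s,c_s}$. If the break of $\chi$ is at most $b\geq1$, then $\Lc_\chi=\Lc(w)$ for a Witt vector $w$ of length at most $1+\log_pb$. Since Witt addition is isobaric, the components of $w$ are polynomials in $t^{-1}$ of degree at most $b$.

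\begin{proposition}\label{prop:special}
Let $\W$ be admissible and let $s$ be an integer with $1\leq s\leq S$. The set
$$Z=\{c\in\kb:(W\otimes\chi_{s,c})^{I^s}\neq0\}$$
has at most $D$ elements, and there is a quasi-polynomial algorithm which computes the monic squarefree polynomial with set of roots $Z$.
\end{proposition}
\begin{proof}
By Lemma \ref{lem:asw} the restrictions of the $\chi_{s,c}$ to $I^s$ are distinct, so $\#Z\leq D$. Write $W=W'\oplus W''$, where the breaks of $W'$ are at most $s$ and those of $W''$ exceed $s$. Twisting by $\chi_{s,c}$ does not change the breaks of $W''$. The breaks of $W'\otimes\chi_{s,c}$ are at most $s$, and one of them is smaller than $s$ if and only if $c\in Z$. Thus, with $\Sigma=s\dim W'+\Sw(W'')$,
\begin{equation}\label{eq:drop}
\Sw(W\otimes\chi_{s,c})\leq\Sigma,\quad\text{with equality if and only if }c\notin Z.
\end{equation}
The set $Z$ is stable under $\Gal(\kb/k)$, so we may enlarge $k$ and assume that $q>D+1$. Using Proposition \ref{prop:euler} for $D+1$ values $c\in k^\times$, we find $\Sigma$ and an element $c_0\in k^\times-Z$. By (\ref{eq:drop}) we can also decide whether $0\in Z$.

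Now regard $c$ as the coordinate of $\Gm$, so that the $\Lc_{s,c}$ form a lisse sheaf $\Lc_s$ on $U\times\Gm$. Let $\mathrm{pr}$ be the projection to $\Gm$, and put
$$\G=R^1\mathrm{pr}_!(\W^\natural\otimes\Lc_s),$$
with $\W^\natural$ as in Definition \ref{def:twist}. On every fiber, all breaks at the boundary points other than $0$ equal $M$. Hence the other direct images vanish, and by (\ref{eq:gos}) the number $\dim\G_c-\Sw(W\otimes\chi_{s,c})$ is a positive constant. By the theorem of Deligne and Laumon \cite[2.1.1, 2.1.2]{laumon81}, the direct images with compact support are lisse over any open set on which the total Swan conductor of the fibers is constant. So by (\ref{eq:drop}), $\G$ is lisse on $\Gm-Z$, and its stalks at the points of $Z-\{0\}$ have smaller dimension.

Extend $\G$ by zero to $\PP^1$, and use the coordinate $x=1/(c-c_0)$. Then Hypothesis \ref{hypo:G} holds, and the $x\neq0$ with $a_x>0$ correspond to the points $c\in Z\cup\{0\}$. The numbers $r$ and $\beta$ are read from $L(\W^\natural\otimes\Lc_{s,c_0},T)$. By the trace formula, a presentation of $\G|_{\A^1}$ of complexity $\kappa^{O(1)}$ is obtained from one of $\W^\natural$: adjoin variables for $t^{-1}$, $c$, $c^{-1}$ and $x$, add $[ct^{-m}]$ to the Witt vectors, take $x$ as the map to $\A^1$, and change the signs. We conclude by Proposition \ref{prop:locate}.
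\end{proof}

\subsection{Listing the characters}
\begin{proposition}\label{prop:list}
Let $\W$ be admissible. There is a quasi-polynomial algorithm which computes a set $\Cc(\W)$ of characters of $I$ of $p$-power order, with the following properties.
\begin{enumerate}[(i)]
\item It contains every character $\chi$ of $p$-power order with $(W\otimes\chi)^P\neq0$.
\item It has at most $D$ elements and is stable under $\Gal(\kb/k)$. In particular $[k(\chi):k]\leq D$ for its elements.
\item The breaks of its elements are at most the largest break of $W$.
\end{enumerate}
\end{proposition}
Here and below, a Galois-stable set is stored by one representative of each orbit.
\begin{proof}
For $s\geq1$, let $\Cc_s$ be the set of finite products $\chi=\prod_{s'\geq s}\chi_{s',c_{s'}}$ such that $(W\otimes\chi)^{I^s}\neq0$. We take $\Cc(\W)=\Cc_1$, which satisfies (i). By Lemma \ref{lem:asw}, distinct products of this form have distinct restrictions to $I^s$. Hence every $\Cc_s$ satisfies (ii). The break of a nontrivial $\chi\in\Cc_s$ is at least $s$, and it is a break of $W$, because $\chi^{-1}|_{I^s}$ occurs in $W$. This proves (iii), and shows that $\Cc_s=\{1\}$ for $s=\Sw(W)+1$.

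As $\chi_{s,c}$ is trivial on $I^{s+1}$, the elements of $\Cc_s$ are the $\chi'\chi_{s,c}$ with $\chi'\in\Cc_{s+1}$ and $(W\otimes\chi'\chi_{s,c})^{I^s}\neq0$. We find them by applying Proposition \ref{prop:special} to $\W\otimes\Lc_{\chi'}$ over $k(\chi')$ and factoring the result. Descending to $s=1$ takes at most $D\Sw(W)$ such applications. By (ii) and (iii), each of them has an input of complexity $\kappa^{O(1)}$.
\end{proof}

\section{The limit spectrum}\label{sec:limit}
Throughout this section we work in the following situation.

\subsection{Towers of extensions}
\begin{hypothesis}\label{hypo:dual}
Let $\W$ be an admissible sheaf of complexity $\kappa$ such that $W\simeq W^\vee$ as representations of $P$.
\end{hypothesis}

\begin{definition}
A parametrization is a polynomial $\phi\in u\kb[u]$ with $\phi'\neq0$. The substitution $t=\phi(u)$ makes $\kb((u))$ a finite separable extension $L_\phi$ of $\kb((t))$, of degree $\ord_u\phi$. We call $\phi$ simple if its nonzero roots are simple.
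\end{definition}

Sheaves are pulled back along $\phi$ over the field generated by its coefficients. By Lemma \ref{lem:param} we can compute a simple parametrization $\phi^{\mathrm{s}}$ which defines the same extension as $\phi$. By the same lemma, for a character $\eta$ of $\Gal(\kb((u))^{\mathrm{sep}}/\kb((u)))$ of order $p$ and break $b$, we can compute a parametrization $\phi_\eta$ of degree at most $4pb$ of the extension cut out by $\eta$.

\begin{definition}\label{def:tower}
Put $\Tc_0=\{u\}$. Let $\Tc_{j+1}$ consist of the polynomials $\phi(\phi_\eta(u)^m)$ and their Galois conjugates, where $\phi\in\Tc_j$, $m\leq D^2$ is prime to $p$, and $\eta\in\Cc(\phi(u^m)^*(\W\otimes\W))$ has order $p$.

Let $\Bc$ consist of the pairs $(\theta,\chi)$ and their Galois conjugates, where $\theta=\phi(u^m)^{\mathrm{s}}$ with $\phi\in\Tc_j$, $j\leq\log_pD$, $m\leq D$ prime to $p$, and where $\chi\in\Cc(\theta^*\W)$.
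\end{definition}

\begin{lemma}\label{lem:size}
The set $\Bc$ can be computed in quasi-polynomial time. Its number of orbits, the degrees of the $\theta$, the breaks of the $\chi$ and the degrees of their fields of definition are at most $2^{\kappa^{O(1)}}$.
\end{lemma}
\begin{proof}
By Proposition \ref{prop:euler}, $D$ and $\Sw(W)$ are at most $2^{\kappa^{O(1)}}$, so there are at most $\kappa^{O(1)}$ levels. Passing from $\Tc_j$ to $\Tc_{j+1}$ multiplies $\ord_u\phi$ by at most $pD^2$. By Proposition \ref{prop:list}, it multiplies the number of orbits by at most $D^4$, and the degree of the field of definition by at most $D^2$. These three quantities therefore stay below $2^{\kappa^{O(1)}}$.

Restriction to an extension of degree $e$ multiplies the largest break by at most $e$, and the breaks of $W\otimes W$ are at most the largest break of $W$. So the breaks of all the $\eta$ and $\chi$ are bounded by a single quantity $2^{\kappa^{O(1)}}$. The same then holds for the degrees of the $\phi_\eta$, and for the degrees of the compositions in $\Tc_j$. Every sheaf to which Proposition \ref{prop:list} is applied is obtained from $\W$ or $\W\otimes\W$ by one pullback along such a polynomial, so its complexity is $\kappa^{O(1)}$.
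\end{proof}

\subsection{Monomial test sheaves}
For $b=(\theta,\chi)\in\Bc$, defined over $k'$, let $\Pi_b$ and $\Pi_b^\vee$ be the direct images of $\Lc_\chi^{-1}$ and $\Lc_\chi$ under $\theta:\A^1_{k'}\to\A^1_k$, restricted to the complement of $0$ and of the critical values. They are dual lisse sheaves with finite monodromy group, and their characters take values in $\Q(\mu_{p^\infty})$. By Lemmas \ref{lem:ops} and \ref{lem:size} they are admissible of complexity $\kappa^{O(1)}$, and they depend only on the orbit of $b$. We use the same symbols for their local representations at $0$.

\begin{proposition}\label{prop:span}
For every $\omega\in\Omega$, the character of $P$ on $W_\omega$ is a $\Q$-linear combination of the trivial character and the characters of the $\Pi_b$, $b\in\Bc$.
\end{proposition}
\begin{proof}
Let $\sigma$ be an irreducible constituent of $W|_P$. Its dimension is a power $p^a\leq D$. For $0\leq j\leq a$ we construct an extension $L_j$ of $\kb((t))$ in the separable closure, isomorphic to $L_\phi$ for some $\phi\in\Tc_j$, with the following property. Its wild inertia group $P_j$ has index $p^j$ in $P$, and $\sigma=\Ind_{P_j}^P\sigma_j$ for some representation $\sigma_j$. Such a $\sigma_j$ is irreducible, and it occurs in $W$ by Frobenius reciprocity. We start with $L_0=\kb((t))$.

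Let $j<a$, and let $I_j$ be the absolute Galois group of $L_j$. The representation $\sigma_j$ factors through a finite $p$-group and has dimension greater than $1$. It is therefore induced from the kernel of a character $\eta_0$ of $P_j$ of order $p$. Then $\sigma_j\otimes\eta_0\simeq\sigma_j$, so $\eta_0^{-1}$ occurs in $W\otimes W^\vee\simeq W\otimes W$. All the $I_j$-conjugates of $\eta_0^{-1}$ occur as well, so their number $m$ is at most $D^2$. The stabilizer of $\eta_0$ contains $P_j$ and has index $m$. Hence $m$ is prime to $p$, and the stabilizer is the Galois group of the extension parametrized by $\phi(u^m)$. By the Schur--Zassenhaus theorem it is a semidirect product of $P_j$ and a group of order prime to $p$, so $\eta_0$ extends to a character $\eta$ of the stabilizer of order $p$. By Proposition \ref{prop:list}-(i), $\eta$ is one of the characters used in Definition \ref{def:tower}. We let $L_{j+1}$ be the field cut out by $\eta$. Its wild inertia group is $\ker\eta_0$, as required.

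Finally $\sigma_a$ is a character occurring in $W$. By the same argument it extends to a character $\chi^{-1}$ of $p$-power order over a tame extension of $L_a$ of degree at most $D$. This gives a pair $b=(\theta,\chi)\in\Bc$. The local representation of $\Pi_b$ is a direct sum over the zeros of $\theta$. The nonzero roots are simple and $\Lc_\chi$ is lisse there, so they contribute unramified representations. The point $u=0$ contributes a representation of the Galois group of $k((t))$ whose restriction to $P$ is, by Mackey's formula, a sum of conjugates of $\sigma$. It is therefore a positive multiple of the sum of all the conjugates of $\sigma$.

Thus the sum of the conjugates of each $\sigma$ lies in the stated span. Since $W_\omega$ is a representation of the Weil group, its restriction to $P$ is a combination of these sums.
\end{proof}

\subsection{Computation of the limit spectrum}
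\begin{theorem}\label{thm:ev}
Under Hypothesis \ref{hypo:dual}, there is a quasi-polynomial algorithm which computes $\ev(W)$.
\end{theorem}
\begin{proof}
Let $\Pi_1,\dots,\Pi_h$ be the constant sheaf and the sheaves $\Pi_b$, one for each orbit in $\Bc$. By Proposition \ref{prop:tame} we compute the integers
$$G_{ij}=\dim(\Pi_j\otimes\Pi_i^\vee)^P$$
and the elements $\ev((W\otimes\Pi_i^\vee)^P)$. As $\Pi_i$ has finite monodromy, we have $(W\otimes\Pi_i^\vee)_\omega=W_\omega\otimes\Pi_i^\vee$. So the coefficient of $\omega$ in the latter element is
$$y_{i,\omega}=\dim(W_\omega\otimes\Pi_i^\vee)^P.$$
The numbers $G_{ij}$ and $y_{i,\omega}$ are scalar products of characters of $P$. By Proposition \ref{prop:span}, the linear system $\sum_jG_{ij}x_j=y_{i,\omega}$ has a rational solution. For any solution, the virtual character $W_\omega-\sum_jx_j\Pi_j$ lies in the span of the $\Pi_i$ and is orthogonal to them, so it is zero. Evaluating at the identity gives
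$$\dim W_\omega=\sum_jx_j\operatorname{rank}\Pi_j.$$
In particular $W_\omega=0$ unless some $y_{i,\omega}$ is nonzero, so only the classes already computed have to be considered. The bound on the running time follows from Lemma \ref{lem:size}.
\end{proof}

\begin{theorem}\label{thm:main}
Under Hypothesis \ref{hypo:geom}, the Jordan type of $N$ on $V$, and the eigenvalues of Frobenius on $V$ up to roots of unity, with their multiplicities, can be computed in time $2^{(n+\log(pd\log q))^{O(1)}}$.
\end{theorem}
\begin{proof}
The sheaf $\F$ of Lemma \ref{lem:geom} satisfies Hypothesis \ref{hypo:dual}, with $\kappa\leq(n+\log(pd\log q))^{O(1)}$. Apply Theorem \ref{thm:ev} and Remark \ref{rem:jordan}.
\end{proof}

\section{Application to stable reduction of curves}\label{sec:app}

\subsection{The stable reduction of the Jacobian}
Suppose that $\delta=1$ in Hypothesis \ref{hypo:geom}, and let $J$ be the Jacobian of $X$. Over a finite extension of $k((t))$ it acquires semistable reduction. The identity component of the special fiber is then an extension of an abelian variety $A$ by a torus. The dimension of this torus is the first Betti number of the dual graph of a semistable reduction of $X$ \cite[Expos\'e IX]{sga7}.

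\begin{corollary}
\begin{enumerate}[(i)]
\item For fixed $n$, one can decide in time $(pd\log q)^{O(1)}$ whether $J$ has potentially good reduction.
\item In the time of Theorem \ref{thm:main}, one can compute the dimension of the torus, and a list of Weil $q$-numbers up to roots of unity which determines $A$ up to isogeny over $\kb$.
\end{enumerate}
\end{corollary}
\begin{proof}
By {\it loc.\ cit.}, the dimension of the torus is the rank of $N$, and over the extension $\gr_0V$ is the first cohomology group of $A$. So (i) follows from Theorem \ref{thm:poly}. For (ii), take the classes of weight $1$ in $\ev(V)$. For sufficiently divisible $m$, the $m$-th powers of their representatives are the Frobenius eigenvalues of $A$ over $k_m$. These determine the isogeny class by Tate's theorem \cite{tate}.
\end{proof}

\subsection{The degree of the extension}
The following example shows that these bounds cannot be reached by writing down a semistable model.

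\begin{example}\label{ex:exp}
Let $p$ be odd, let $E$ be the set of integers prime to $p$ between $1$ and $m\geq2$, and consider the hyperelliptic curve
$$z^2=\prod_{j\in E}(y^p-y-t^{-j}),$$
whose genus is less than $pm/2$. Wild inertia acts on the roots of the right hand side through $(\Z/p)^E$, and this group acts faithfully on the $2$-torsion of the Jacobian. Over a field of semistable reduction, wild inertia acts trivially on the $2$-torsion. So every such field has degree at least $p^{\#E}\geq p^{m/2}$.
\end{example}

\appendix
\section{Power sums of Teichm\"uller representatives}
\begin{applemma}\label{lem:powersums}
Let $(a_x)_{x\in\kb}$ be a Galois-invariant family of nonnegative integers with sum $B<p^e$, and let $s_j=\sum_xa_x[x]^j\in\Witt_e(k)$. From $s_1,\dots,s_{3B}$ one can compute the monic squarefree polynomial whose roots are the $x\neq0$ with $a_x>0$, in time polynomial in $p$, $e$, $B$ and $\log q$.
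\end{applemma}
\begin{proof}
For $0\leq i<e$, let $Z_i$ be the set of $x\neq0$ such that $a_x$ has $p$-adic valuation $i$. Put $Q_i=\prod_{x\in Z_i}(T-[x])\in\Witt_e(k)[T]$. Suppose that $Q=Q_0\cdots Q_{i-1}$ is known, and let $T$ act on sequences by the shift. We know the first $2B$ terms of the sequence
$$(Qs)_j=\sum_xa_x\,Q([x])\,[x]^j.$$
It is divisible by $p^i$, and the quotient modulo $p$ is $j\mapsto\sum_{x\in Z_i}u_xx^j$ with all $u_x\neq0$. The minimal polynomial of this linear recurrence sequence is the reduction of $Q_i$. It has degree at most $B$, so it is found from $2B$ terms by linear algebra. We recover $Q_i$ by factoring the reduction, and taking for each irreducible factor the product of the $T-[x]$ over its roots. The required polynomial is the reduction of $Q_0\cdots Q_{e-1}$.
\end{proof}

\section{Parametrizations of local extensions}
\begin{applemma}\label{lem:param}
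Let $k'$ be a finite field of characteristic $p$.
\begin{enumerate}[(i)]
\item Given a parametrization $\phi\in k'[u]$, one can compute a simple parametrization of the same extension. It has degree $O(\deg\phi)$, and is defined over an extension of $k'$ of degree $O(1+\log\deg\phi)$.
\item Given $h\in k'[u^{-1}]$ of degree $b$ prime to $p$, one can compute a parametrization over $k'$, of degree at most $4pb$, of the extension $y^p-y=h$ of $\kb((u))$.
\end{enumerate}
Both take time polynomial in $p$, $\log\#k'$ and the degree of the input.
\end{applemma}
\begin{proof}
We use the following remark. Let $\Phi,\Psi\in u\kb[[u]]$ satisfy $\ord\Phi'=\mathfrak{d}<\infty$ and $\Psi\equiv\Phi\bmod u^{2\mathfrak{d}+2}$. By Hensel's lemma there is a series $v=u+O(u^2)$ with $\Psi(v)=\Phi(u)$. Hence $\Phi$ and $\Psi$ define isomorphic extensions.

(i) Put $M=2\deg\phi+2$. Choose $c\in\{0,1\}$ such that $g=\phi u^{-M}+cu$ has nonzero derivative. Then $g$ has at most $M$ critical values on $\Gm$. For all but at most $M$ values of $a$, the nonzero roots of $\phi+u^M(a+cu)=u^M(g+a)$ are therefore simple. We try $M+1$ values of $a$, and apply the remark.

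(ii) The extension is totally ramified. For its normalized valuation, $u$ and $y$ have values $p$ and $-b$, and the different has exponent $\mathfrak{d}=(p-1)(b+1)$. Take $v=u^iy^j$ with $0<j<p$ and $ip-jb=1$. The monomials $u^{i'}y^{j'}$ with $i'\in\Z$ and $0\leq j'<p$ form a basis of $k'[u^{\pm1},y]$ and have distinct values. So the expansion of $u$ as a power series in $v$ is computed term by term, by comparing leading monomials. We truncate it after degree $2\mathfrak{d}+1\leq4pb$, and apply the remark.
\end{proof}

\begin{thebibliography}{99}
\bibitem{angdinata} D.~K.~Angdinata. Computing $L$-functions of $\lambda$-adic representations of global function fields. arXiv:2601.17766, 2026.
\bibitem{berlekamp} E.~R.~Berlekamp. Factoring polynomials over large finite fields. {\it Math. Comp.} 24 (1970), 713--735.
\bibitem{bw} I.~I.~Bouw and S.~Wewers. Computing $L$-functions and semistable reduction of superelliptic curves. {\it Glasg. Math. J.} 59 (2017), 77--108.
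\bibitem{constantes} P.~Deligne. Les constantes des \'equations fonctionnelles des fonctions $L$. In {\it Modular functions of one variable II}, Lecture Notes in Math. 349, Springer, 1973, 501--597.
\bibitem{weil2} P.~Deligne. La conjecture de Weil. II. {\it Publ. Math. IH\'ES} 52 (1980), 137--252.
\bibitem{dd} T.~Dokchitser and V.~Dokchitser. Euler factors determine local Weil representations. {\it J. reine angew. Math.} 717 (2016), 35--46.
\bibitem{sga7} A.~Grothendieck. {\it Groupes de monodromie en g\'eom\'etrie alg\'ebrique I (SGA 7 I)}. Lecture Notes in Math. 288, Springer, 1972.
\bibitem{gkm} N.~M.~Katz. {\it Gauss sums, Kloosterman sums, and monodromy groups}. Ann. of Math. Stud. 116, Princeton University Press, 1988.
\bibitem{betti} N.~M.~Katz. Sums of Betti numbers in arbitrary characteristic. {\it Finite Fields Appl.} 7 (2001), 29--44.
\bibitem{kw} M.~Kosters and D.~Wan. Genus growth in $\Z_p$-towers of function fields. {\it Proc. Amer. Math. Soc.} 146 (2018), 1481--1494.
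\bibitem{lauder} A.~G.~B.~Lauder. Degenerations and limit Frobenius structures in rigid cohomology. {\it LMS J. Comput. Math.} 14 (2011), 1--33.
\bibitem{lw} A.~G.~B.~Lauder and D.~Wan. Counting points on varieties over finite fields of small characteristic. In {\it Algorithmic number theory}, MSRI Publ. 44, Cambridge University Press, 2008, 579--612.
\bibitem{laumon81} G.~Laumon. Semi-continuit\'e du conducteur de Swan (d'apr\`es P.~Deligne). {\it Ast\'erisque} 82--83 (1981), 173--219.
\bibitem{laumon87} G.~Laumon. Transformation de Fourier, constantes d'\'equations fonctionnelles et conjecture de Weil. {\it Publ. Math. IH\'ES} 65 (1987), 131--210.
\bibitem{lenstra} A.~K.~Lenstra. Factoring polynomials over algebraic number fields. In {\it Computer algebra (EUROCAL '83)}, Lecture Notes in Comput. Sci. 162, Springer, 1983, 245--254.
\bibitem{lz} Q.~Lu and W.~Zheng. Compatible systems and ramification. {\it Compos. Math.} 155 (2019), 2334--2353.
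\bibitem{shoup} V.~Shoup. New algorithms for finding irreducible polynomials over finite fields. {\it Math. Comp.} 54 (1990), 435--447.
\bibitem{tate} J.~Tate. Endomorphisms of abelian varieties over finite fields. {\it Invent. Math.} 2 (1966), 134--144.
\end{thebibliography}

\end{document}
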